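\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\partial}
\newcommand{\simp}[1]{\langle#1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Combinatorial Stokes formulas\\ via a single deletion identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $\Z_k$-combinatorial Stokes theorem of Hanke,
Sanyal, Schultz and Ziegler, for all $k\ge2$, all chains and all coefficient
rings. Its two formulas are instances of one elementary identity about
deleting a letter from a word, applied to the sign pattern of a simplex with
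one or two letters written in front. The proof uses no resolutions, group
rings or chain maps.

The explicit chain map to the minimal resolution, from which the theorem was
first derived, becomes a corollary. We also recover the generalized
$\Z_k$-Tucker lemma and Dold's theorem.
\end{abstract}

\section{Introduction}

Many coloring and partition results rest on the Borsuk--Ulam theorem, or on
Dold's theorem \cite{Dold} for cyclic groups; see Matou\v{s}ek
\cite{Matousek}. Behind these two theorems stands an exact counting formula
for labelled simplices. This note is about the proof of that formula.

\subsection{The case of two signs}

Label the vertices of an oriented pseudomanifold by non-zero integers so that
no edge has opposite labels. Fan's formula \cite{Fan67} expresses the number
of boundary facets whose labels, sorted by absolute value, have signs
$+,-,+,\dots$ in terms of the numbers of top-dimensional simplices with
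alternating signs. Applied to hemispheres of increasing dimension, it yields
the lemmas of Tucker \cite{Tucker} and Fan \cite{Fan52}, and through them the
Borsuk--Ulam theorem. Meunier \cite{Meunier08} treated identities of this kind
with chain complexes, under the name of combinatorial Stokes formulas.

\subsection{The Stokes theorem for \boldmath$k$ signs}

Now let the signs range over $\Z_k$. Following work of Meunier
\cite{Meunier05} on odd $k$, Hanke, Sanyal, Schultz \& Ziegler
\cite[Thm.~4.1]{HSSZ} found a Stokes theorem for every $k\ge2$. It counts
\emph{strongly alternating} sign patterns, and it consists of two
different-looking formulas, one for each parity of the dimension.

Their proof maps the chains of the complex to those of a universal label
space, then to the standard resolution of $\Z_k$, and then to the minimal
resolution. The main step is that the last map commutes with the
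differentials. This is shown by an induction that alternates between the two
parities, using the exactness of the minimal resolution and two special bases
of the group ring. The theorem is then read off from one coefficient.

Such comparison maps have since been studied for other purposes. Huang, Liu \&
Ye \cite{HLY} construct one for cyclic groups, and Huang, Wan \& Ye \cite{HWY}
verify one for all finite abelian groups by direct calculation. Brumfiel \&
Morgan \cite{BM} build comparison maps recursively from explicit contractions.

We show that the Stokes theorem needs no comparison map. Let $A$ be the
indicator function of the strongly alternating words over
$\Z_k=\{0,\dots,k-1\}$. A few lines prove that
\[
   \sum_i(-1)^i A(\text{$w$ with its $i$-th letter deleted})\ =\ 0
\]
for every word $w$ of even length. If $h$ is the sign pattern of a simplex,
then
\[
\begin{array}{lcl}
  w=(1,h)   &\text{gives}& \text{the Stokes formula in even dimensions,}\\[1mm]
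  w=(0,1,h) &\text{gives}& \text{the Stokes formula in odd dimensions.}
\end{array}
\]
Deleting a letter of $h$ produces a boundary term, and deleting a letter of
the prefix produces an interior term.

The deletion identity itself is known. It says that the cup powers of the
classical ``carry'' cocycle (see Isaksen \cite{Isaksen}) are cocycles. In bar
notation it is \cite[Lemma~2.3]{HWY}, where it prepares the group ring
calculations, one for each parity, that establish the chain map. Writing a
letter in front of a word is also familiar, as the contraction of the standard
resolution \cite[Sect.~I.5]{Brown}. Cohomological readings of counting lemmas
were given by Ivanov \cite{Ivanov} for Sperner's lemma and by \v{Z}ivaljevi\'c
\cite{Zivaljevic} for Fan's. Our contribution is the observation that the
deletion identity already contains both Stokes formulas, so that all the
remaining algebra can be omitted.

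\subsection{Plan}

Section~\ref{sec:words} proves the deletion identity and
Section~\ref{sec:stokes} the Stokes theorem. These two sections are the whole
proof, and they rely on no outside result. Section~\ref{sec:cons} derives the
chain map, the generalized Tucker lemma and the homological Dold theorem of
\cite{HSSZ}. Numbered references to \cite{HSSZ} and \cite{HWY} follow the
arXiv versions.

\section{Words and a deletion identity}\label{sec:words}

Fix $k\ge2$. We write $\Z_k$ additively, so the elements called $e$ and $g$ in
\cite{HSSZ} are $0$ and $1$ here. A \emph{word} is a finite sequence of
elements of $\Z_k$. For $a,b\in\Z_k$, let $d(a,b)\in\{0,\dots,k-1\}$ be the
integer congruent to $b-a$ modulo $k$.

\begin{definition}[Strongly alternating words {\cite[Def.~3.5]{HSSZ}}]
A word $(h_0,\dots,h_{2s})$ is \emph{strongly alternating} if
\[
   d(h_{2i},h_{2i+1})+d(h_{2i+1},h_{2i+2})\ \ge\ k
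   \qquad\text{for }0\le i<s.
\]
We put $A(h_0,\dots,h_{2s})=1$ in this case and $A(h_0,\dots,h_{2s})=0$
otherwise.
\end{definition}

Thus $A(h_0)=1$, and for $s\ge1$
\begin{equation}\label{eq:split}
   A(h_0,\dots,h_{2s})\ =\ A(h_0,h_1,h_2)\,A(h_2,\dots,h_{2s}).
\end{equation}
Since $d<k$, the function $A$ vanishes on every word with two equal
consecutive letters. Also, $A(a,a+1,b)=1$ exactly when $d(a+1,b)=k-1$, that
is, when $b=a$. Hence
\begin{equation}\label{eq:first}
   A(a,a+1,h_0,\dots,h_{2s})\ =\
   \begin{cases}
      A(h_0,\dots,h_{2s})&\text{if }h_0=a,\\
      0&\text{otherwise.}
   \end{cases}
\end{equation}

\begin{lemma}[Deletion identity]\label{lem:del}
For every $s\ge0$ and every word $(h_0,\dots,h_{2s+1})$,
\[
   \sum_{i=0}^{2s+1}(-1)^iA(h_0,\dots,\widehat{h_i},\dots,h_{2s+1})\ =\ 0,
\]
where the hat marks the deleted letter.
\end{lemma}

\begin{proof}
We use induction on $s$. For $s=0$ the sum is $1-1$, so let $s\ge1$. Division
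with remainder gives $d(a,b)+d(b,c)=kA(a,b,c)+d(a,c)$. Writing
$d_{ij}=d(h_i,h_j)$, we obtain
\[
   A(h_1,h_2,h_3)-A(h_0,h_2,h_3)+A(h_0,h_1,h_3)
   \ =\ \frac{d_{01}+d_{12}-d_{02}}{k}\ =\ A(h_0,h_1,h_2).
\]
By \eqref{eq:split}, the terms with $i=0,1,2$ therefore add up to
$A(h_0,h_1,h_2)\,A(h_3,\dots,h_{2s+1})$. Each later term also has the factor
$A(h_0,h_1,h_2)$, so the whole sum is
\[
   A(h_0,h_1,h_2)\,
   \sum_{i=2}^{2s+1}(-1)^iA(h_2,\dots,\widehat{h_i},\dots,h_{2s+1}).
\]
This is zero by the induction hypothesis.
\end{proof}

\section{Labellings and the Stokes theorem}\label{sec:stokes}

Let $X$ be a simplicial complex, and let $C_r(X)$ be its module of oriented
$r$-chains over a commutative ring $R$ with $1$. A \emph{labelling} gives each
vertex a \emph{sign} in $\Z_k$ and a \emph{color} in $\N$. It is
\emph{admissible} if adjacent vertices of equal color have equal sign.

\begin{definition}[Pattern counts]
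If the vertices of an $r$-simplex have distinct colors, list them as
$v_0,\dots,v_r$ by increasing color. The word $(h_0,\dots,h_r)$ of their signs
is the \emph{pattern} of the simplex. For a word $p$ whose length has the
parity of $r$, define an $R$-linear map $N_p\colon C_r(X)\to R$ by
\begin{equation}\label{eq:count}
   N_p\simp{v_0,\dots,v_r}\ =\ A(p,h_0,\dots,h_r)
\end{equation}
on these simplices, and by $0$ on simplices with a repeated color. If $p$ is
empty we write $N$.
\end{definition}

So $N_p(x)$ is the number of patterns in $x$ that are strongly alternating once
$p$ is written in front, counted with multiplicity and orientation as in
\cite{HSSZ}.

For an admissible labelling, \eqref{eq:count} remains true whenever the colors
of $v_0,\dots,v_r$ are \emph{weakly} increasing. Indeed, if a color is
repeated, then two consecutive vertices have the same color and hence the same
sign, so both sides vanish.

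\begin{theorem}[Combinatorial Stokes formula {\cite[Thm.~4.1]{HSSZ}}]
\label{thm:stokes}
Let $X$ be admissibly labelled, let $x\in C_r(X)$ with $r\ge1$, and let
$a,b\in\Z_k$. Then
\begin{align}
   N_a(\dd x)&\ =\ N(x)&&\text{if $r$ is even,}\label{eq:even}\\
   N_{a,b}(\dd x)&\ =\ N_a(x)-N_b(x)&&\text{if $r$ is odd.}\label{eq:odd}
\end{align}
In particular:
\begin{itemize}
\item For even $r$, the number of patterns $h$ in $\dd x$ with $(1,h)$
  strongly alternating is the number of strongly alternating patterns in $x$.
\item For odd $r$, the number of strongly alternating patterns in $\dd x$ with
  first letter $0$ is the number of patterns $h$ in $x$ with $(0,h)$ strongly
  alternating, minus the number of those with $(1,h)$ strongly alternating.
\end{itemize}
\end{theorem}

\begin{proof}
By linearity, assume that $x=\simp{v_0,\dots,v_r}$, with weakly increasing
colors and with signs $h_0,\dots,h_r$. Then \eqref{eq:count} applies to $x$
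and to each term of
$\dd x=\sum_i(-1)^i\simp{v_0,\dots,\widehat{v_i},\dots,v_r}$.
For even $r$, Lemma~\ref{lem:del} for the word $(a,h_0,\dots,h_r)$ reads
\[
   N(x)-N_a(\dd x)\ =\ 0.
\]
For odd $r$, Lemma~\ref{lem:del} for the word $(a,b,h_0,\dots,h_r)$ reads
\[
   N_b(x)-N_a(x)+N_{a,b}(\dd x)\ =\ 0.
\]
The first particular statement is \eqref{eq:even} with $a=1$. By
\eqref{eq:first}, the second is \eqref{eq:odd} with $(a,b)=(0,1)$.
\end{proof}

\begin{remark}
The two particular statements are the form in which the theorem appears in
\cite{HSSZ}. If the boundary of a vertex is taken to be the empty simplex,
the same proof covers $r=0$. For $k=2$, a word of odd length is strongly
alternating exactly when its letters alternate, and reading $0,1$ as $+,-$
gives Fan's formula.
\end{remark}

\begin{example}
Let $k=3$, and let $x$ be a tetrahedron with pattern $(0,2,1,0)$. Its boundary
carries the patterns
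\[
   (2,1,0)-(0,1,0)+(0,2,0)-(0,2,1).
\]
All four are strongly alternating, and the last three begin with $0$, so
$N_{0,1}(\dd x)=-1$. On the other side, $A(0,0,2,1,0)-A(1,0,2,1,0)=0-1$.
\end{example}

\section{The chain map and \boldmath$\Z_k$-Tucker lemmas revisited}
\label{sec:cons}

In this section $g$ denotes the generator $1$ of $\Z_k$, written
multiplicatively. In the group ring $R[\Z_k]$ put $\tau=g-1$ and
$\sigma=1+g+\dots+g^{k-1}$, so that $\sigma\tau=0$.

The \emph{standard resolution} has the words of length $r+1$ as an $R$-basis
in degree $r$. Its differential $\dd$ is the alternating sum of deletions, and
$g$ adds $1$ to every letter. The \emph{minimal resolution} is $R[\Z_k]$ in
each degree. Its differential is multiplication by $\tau$ in odd degrees and
by $\sigma$ in positive even degrees. In our notation, the map between them
defined in \cite{HSSZ} is
\[
   f(h_0,\dots,h_r)\ =\
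   \begin{cases}
      A(h_0,\dots,h_r)\,g^{h_0}&\text{for even }r,\\[1mm]
      A(h_1,\dots,h_r)\,\sum_{0\le j<d(h_0,h_1)}g^{h_0+j}&\text{for odd }r.
   \end{cases}
\]
It is $R[\Z_k]$-linear, because adding $1$ to every letter changes neither $d$
nor $A$.

\begin{corollary}[{\cite[Prop.~3.8]{HSSZ}}]\label{cor:chain}
The map $f$ is a chain map: for $h=(h_0,\dots,h_r)$ with $r\ge1$, we have
$f(\dd h)=\tau f(h)$ if $r$ is odd and $f(\dd h)=\sigma f(h)$ if $r$ is even.
\end{corollary}

\begin{proof}
Regard $h$ as the pattern of a simplex with distinct colors. In even degrees,
the coefficient of $g^a$ in $f$ is $N_{a,a+1}$, by \eqref{eq:first}. In odd
degrees it is $N_{a+1}$: since $d(a+1,h_0)=k-1-d(h_0,a)$, we have
$A(a+1,h_0,h_1)=1$ exactly when $d(h_0,a)<d(h_0,h_1)$. Comparing coefficients
of $g^a$, the two claims become
\[
   N_{a,a+1}(\dd h)=N_a(h)-N_{a+1}(h)
   \qquad\text{and}\qquad
   N_{a+1}(\dd h)=N(h).
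\]
These are cases of \eqref{eq:odd} and \eqref{eq:even}.
\end{proof}

\begin{definition}[{\cite[Sect.~5]{HSSZ}}]
Let $\Z_k$ act simplicially on $X$. A labelling is \emph{equivariant} if $g$
preserves colors and adds $1$ to signs. A \emph{generalized $r$-sphere}
consists of chains $x_i\in C_i(X)$, $0\le i\le r$, with
$\dd x_i=\tau x_{i-1}$ for odd $i$ and $\dd x_i=\sigma x_{i-1}$ for even
$i>0$.
\end{definition}

\begin{theorem}[Generalized $\Z_k$-Tucker lemma {\cite[Thm.~5.4]{HSSZ}}]
\label{thm:tucker}
Given an equivariant admissible labelling of $X$ and a generalized $r$-sphere
$(x_i)$, put
\[
   \alpha_i=N(x_i)\quad\text{for even }i,\qquad
   \alpha_i=\sum_{a\in\Z_k}N_a(x_i)\quad\text{for odd }i.
\]
Then $\alpha_0$ is the coefficient sum of $x_0$, and
$\alpha_i\equiv\alpha_0$ modulo $kR$ for $0\le i\le r$.
\end{theorem}

By the proof of Corollary~\ref{cor:chain}, $\alpha_i$ is obtained by applying
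$f$ to the patterns of $x_i$ and adding up all coefficients. It therefore
agrees with the number $\alpha_i$ of \cite{HSSZ}.

\begin{proof}
The claim on $\alpha_0$ holds because $A(h_0)=1$. For even $i>0$, formula
\eqref{eq:even} and the relation $N_a(gy)=N_{a-1}(y)$ give
\[
   \alpha_i\ =\ N_0(\dd x_i)\ =\ N_0(\sigma x_{i-1})\ =\ \alpha_{i-1}.
\]
For odd $i$, consider $W=\sum_aN_{a,0}$. It counts a strongly alternating
pattern with first letter $h_0$ with the weight
$\sum_aA(a,0,h_0)=d(0,h_0)$. Applying $g$ raises this weight by $1$ modulo
$k$, so $W(\tau y)\equiv N(y)$ modulo $kR$. Summing \eqref{eq:odd} over all
$a$, with $b=0$, we get
\[
   \alpha_i-kN_0(x_i)\ =\ W(\dd x_i)\ =\ W(\tau x_{i-1})
   \ \equiv\ \alpha_{i-1}.\qedhere
\]
\end{proof}

The step from here to Dold's theorem follows \cite{HSSZ}, with a barycentric
subdivision to supply the labelling.

\begin{corollary}[Dold \cite{Dold}; homological form {\cite[Thm.~5.13]{HSSZ}}]
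Suppose that $kR\ne R$ and $r\ge0$. Let $\Z_k$ act simplicially and freely on
complexes $X$ and $Y$, where $\widetilde H_i(X;R)=0$ for $-1\le i\le r$ and
$\dim Y\le r$. Then no simplicial map $X\to Y$ is equivariant.
\end{corollary}

\begin{proof}
Suppose that $\varphi\colon X\to Y$ is an equivariant simplicial map. A group
element that preserves a non-empty face of $Y$ fixes its barycenter, so $\Z_k$
permutes these faces freely, and we can assign signs to them equivariantly.
The vertices of the barycentric subdivision $X'$ are the non-empty faces $F$
of $X$. Give $F$ the sign of $\varphi(F)$ and the color $\dim\varphi(F)+1$.
This labelling is equivariant, and it is admissible because nested faces of
equal dimension coincide.

Let $x_0$ be a vertex of $X'$. Suppose that a generalized $i$-sphere
$x_0,\dots,x_i$ with $i\le r$ has been constructed. Then $\tau x_i$ (for even
$i$) or $\sigma x_i$ (for odd $i$) is a reduced cycle; this is clear for $i=0$
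and follows from $\sigma\tau=0$ for $i>0$. By hypothesis it bounds a chain
$x_{i+1}$. We obtain a generalized $(r+1)$-sphere with $\alpha_0=1$. At most
$r+1$ colors occur, so $\alpha_{r+1}=0$. Theorem~\ref{thm:tucker} now gives
$1\in kR$, a contradiction.
\end{proof}

\end{document}
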